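\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\newcommand\RRR{{\mathbb R}}
\newcommand\QQQ{{\mathbb Q}}
\newcommand\ZZZ{{\mathbb Z}}
\newcommand\V{{\mathbf V}}
\newcommand\BB{{\mathcal B}}
\newcommand\MA{\mathrm{MA}}
\newcommand\CH{\mathrm{CH}}
\newcommand\intr{\operatorname{int}}
\newcommand\ind{\operatorname{ind}}
\newcommand\diam{\operatorname{diam}}
\newcommand\iv{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\hfill$\square$\medskip}

\begin{document}

\title{Perfectly Normal Generalized Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
$\MA+\neg\CH$ does not imply that perfectly normal generalized manifolds
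are metrizable. Consistently, there are compact, connected, homogeneous
counterexamples in every dimension $n\ge 2$.
\end{abstract}

\section{Introduction}

Throughout, \emph{space} means Hausdorff space.
Wilder \cite{Wi} asked in 1949 whether every perfectly normal generalized
manifold is metrizable. Here a \emph{generalized $n$--manifold}, or
cohomology manifold, is a finite-dimensional locally compact space with the
local cohomological properties of $\RRR^n$; see Section~\ref{sec-coh}.

For topological manifolds the question is well understood. Rudin and Zenor
\cite{RZ} built a counterexample from CH, and Rudin \cite{Ru} proved that
$\MA+\neg\CH$ excludes all counterexamples. Part of her theorem is known to
extend to generalized manifolds: by Alster and Zenor \cite{AZ} and Gruenhage
\cite{Gr}, $\MA+\neg\CH$ makes every perfectly normal, locally compact,
locally connected space paracompact (see also Balogh \cite{Ba}).
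But a generalized manifold is not assumed to be locally metrizable, so
paracompactness does not finish the job. As far as we know, it has remained
open whether $\MA+\neg\CH$ answers Wilder's question in the generality in
which he asked it. We show that Rudin's theorem does not extend. Below, HS
and HL abbreviate hereditarily separable and hereditarily Lindel\"of; a
compact space is HL iff it is perfectly normal.

\begin{theorem}\label{thm-main}
There is a model of $\MA+2^{\aleph_0}=\aleph_2$ in which, for every
$n\ge2$, some compact connected generalized $n$--manifold is perfectly
normal, HS, and homogeneous, but is not metrizable.
\end{theorem}

By homogeneity and compactness, no point of such a space has a metrizable
neighborhood.

The closest earlier result is due to Kunen \cite{Ku}, who obtained a
non-metrizable locally connected HL compactum in a model of $\MA+\neg\CH$.
He used the space of Filippov \cite{Fi}, in which the points of a set
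$E\subseteq(0,1)^n$ are blown up to spheres of directions. Kunen's idea is
that $E$ need not be a Luzin set. It is enough that $E$ be \emph{weakly
Luzin}, and this property, unlike Luzin's, can be preserved while forcing MA.
We use that idea and quote his preservation theorem.

Filippov's space will not serve here, since each inserted sphere opens a
hole. We replace points by arcs instead, recording just one coordinate of the
direction of approach. The resulting \emph{slit spheres} are defined in
Section~\ref{sec-slit}; they are resolutions in the sense of Fedorchuk
\cite{Fe}. The main work is in Section~\ref{sec-move}. There we show that if
the slits are placed equivariantly for the rational affine group, then a
homeomorphism can carry any slit onto an ordinary line segment without
disturbing the structure at the other slits. Hence the space is homogeneous,
and its local cohomology may be computed at an ordinary point.
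A zero-dimensional precedent is in \cite{HHM}, where a split Cantor set is
given many homeomorphisms by saturating the set of split points under tail
equivalence. Sections \ref{sec-slit}--\ref{sec-coh} prove in ZFC:

\begin{theorem}\label{thm-zfc}
If $n\ge 2$ and $\RRR^n$ contains a weakly Luzin set, then there is a
non-metrizable compact connected homogeneous generalized $n$--manifold which
is HS and HL.
\end{theorem}

Theorem~\ref{thm-main} is deduced in Section~\ref{sec-MA}. We do not decide
whether some axiom stronger than MA, such as PFA, gives a positive answer to
Wilder's question. Section~\ref{sec-SOCA} shows that PFA does rule out our
particular examples.

\section{Slit Spheres}\label{sec-slit}

Fix $n\ge2$. Let $S=\RRR^n\cup\{\infty\}$ be the $n$--sphere, and let
$|u|=\max_i|u_i|$ for $u\in\RRR^n$. For $u\ne0$ put
\[
\varphi(u)=\frac{u_1}{|u|}\ ,\qquad \psi(u)=\frac{\varphi(u)}{1+|u|}\ ,
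\]
and put $\psi(\infty)=0$. Then $\psi:S\setminus\{0\}\to[-1,1]$ is continuous,
and $|\varphi(u)-\psi(u)|\le|u|$. The function $\varphi$ is odd, depends only
on the direction of $u$, and has range $[-1,1]$.

Let $\Gamma$ be the countable group of maps $x\mapsto Ax+b$ with
$A\in\mathrm{GL}_n(\QQQ)$ and $b\in\QQQ^n$. It acts on $S$, fixing $\infty$.
A \emph{rational hyperplane} is an affine hyperplane having an equation with
rational coefficients.

\begin{definition}
A point of $\RRR^n$ is \emph{generic} iff it lies on no rational hyperplane.
A \emph{seed} is a set of generic points, no two of which are in the same
$\Gamma$--orbit.
\end{definition}

$\Gamma$ permutes the generic points. It does so freely, since the fixed
points in $\RRR^n$ of a non-identity element all lie on one rational
hyperplane. So, if $R$ is a seed, each point of $\Gamma R$ equals $\gamma r$
for exactly one pair $(\gamma,r)\in\Gamma\times R$.

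\begin{definition}
Let $R$ be a seed and $E=\Gamma R$. For $e=\gamma r\in E$, define
$f_e:S\setminus\{e\}\to[-1,1]$ by $f_e(x)=\psi(\gamma\iv x-r)$.
The \emph{slit sphere} over $R$ is
\[
X=X_R=\left\{(x,\vec t\,)\in S\times[-1,1]^E :
t_e=f_e(x)\text{ for all }e\in E\setminus\{x\}\right\}.
\]
Let $\pi:X\to S$ and $\tau_e:X\to[-1,1]$ be the coordinate maps.
\end{definition}

Over $x\notin E$ there is one point of $X$, which we call $[x]$; such points
are \emph{ordinary}. Over $e\in E$ there is an arc, the \emph{slit} at $e$,
which $\tau_e$ maps homeomorphically onto $[-1,1]$. Its point with
$\tau_e=t$ is called $[e,t]$.

\begin{lemma}\label{lemma-basic}
Let $R$ be a seed and $X=X_R$.
\begin{enumerate}
\item $X$ is compact and connected, and is metrizable iff $R$ is countable.
\item A local base at $[x]$ is given by the sets $\pi\iv U$ with $U\ni x$
open. A local base at $[e,t]$ is given by the sets
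$\pi\iv U\cap\tau_e\iv J$ with $U\ni e$ and $J\ni t$ open.
\item Each $\gamma\in\Gamma$ induces a homeomorphism $\hat\gamma$ of $X$, with
$\hat\gamma[x]=[\gamma x]$ and $\hat\gamma[e,t]=[\gamma e,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $e$, the condition ``$x=e$ or $t_e=f_e(x)$'' defines a closed set,
so $X$ is compact. It is connected because $\pi$ is a closed map onto $S$ with
connected fibers. If $R$ is countable, then $S\times[-1,1]^E$ is metrizable.
If $e\ne e'$, then on the slit at $e$ the function $\tau_{e'}$ is constant,
while $\tau_e$ takes both values $\pm1$. Thus
$\|\tau_e-\tau_{e'}\|_\infty\ge1$. So, for uncountable $R$, $C(X)$ is not
separable and $X$ is not metrizable.

For (2), note that $\tau_e=f_e\circ\pi$ off the slit at $e$. So near a point
not on that slit, the coordinate $\tau_e$ contributes no new neighborhoods.

For (3), we have $f_{\gamma e}(\gamma x)=f_e(x)$. Hence $X$ is invariant
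under the homeomorphism $(x,\vec t\,)\mapsto(\gamma x,\vec s\,)$ of
$S\times[-1,1]^E$, where $s_{\gamma e}=t_e$.
\end{proof}

The next theorem is the analog for slits of \cite[Theorem 2.5]{Ku}, and we
follow the proof given there.

\begin{definition}
An uncountable $R\subseteq\RRR^n$ is \emph{wide} iff for every uncountable
$T\subseteq R$, the set $\{\varphi(x-y):x,y\in T,\ x\ne y\}$ is dense in
$[-1,1]$.
\end{definition}

\begin{theorem}\label{thm-equivs}
For an uncountable seed $R$, these are equivalent:
\begin{enumerate}
\item $R$ is wide.
\item $X_R$ is HS.
\item $X_R$ is HL.
\item Every discrete subspace of $X_R$ is countable.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (2) and (3) implies (4).

Suppose that (1) fails. Choose an uncountable $T\subseteq R$, a point
$t\in[-1,1]$, and $\varepsilon>0$ such that
$|\varphi(x-y)-t|\ge2\varepsilon$ for all distinct $x,y\in T$.
Shrink $T$ so that $\diam T<\varepsilon$. For distinct $x,y\in T$ we then have
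$\tau_y[x,t]=\psi(x-y)\notin(t-\varepsilon,t+\varepsilon)$, while
$\tau_y[y,t]=t$. So $\{[x,t]:x\in T\}$ is discrete, and (4) fails.

Now assume (1). By Lemma~\ref{lemma-basic}, $X_R$ is the union of a copy of
$S\setminus E$ and countably many copies of $\pi\iv R$. It is therefore enough
to show that $\pi\iv R$ has no left separated or right separated
$\omega_1$--sequence. Suppose that $p_\alpha=[x_\alpha,t_\alpha]$, for
$\alpha<\omega_1$, is such a sequence. Fix neighborhoods
$N_\alpha\ni p_\alpha$ which all omit the earlier terms, or all omit the later
terms.

A slit is second countable, so it contains only countably many terms. Passing
to a subsequence, we may assume that the $x_\alpha$ are distinct. Using
countable bases for $S$ and $[-1,1]$, we may also assume that
$N_\alpha=\pi\iv U\cap\tau_{x_\alpha}\iv J$, with $U$ and $J$ independent of
$\alpha$. Choose $t\in J$ and $\varepsilon>0$ with
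$(t-2\varepsilon,t+2\varepsilon)\cap[-1,1]\subseteq J$. Thin once more, so
that $T=\{x_\alpha:\alpha<\omega_1\}$ has diameter less than $\varepsilon$ and
consists of condensation points of $T$.

By (1) and the continuity of $\varphi$, there are disjoint open sets $Y,Z$,
both meeting $T$, such that $|\varphi(z-y)-t|<\varepsilon$ for all $y\in Y$
and $z\in Z$. Both meet $T$ uncountably, so there are $\xi<\eta<\zeta$ with
$x_\xi,x_\zeta\in Y$ and $x_\eta\in Z$. Then $\psi(x_\eta-x_\xi)$ and
$\psi(x_\eta-x_\zeta)$ belong to $J$. Hence $p_\eta\in N_\xi\cap N_\zeta$,
a contradiction.
\end{proof}

Following \cite{Ku}, call $T\subseteq\RRR^n$ \emph{skinny} iff the directions
of the vectors $x-y$, for distinct $x,y\in T$, are not dense in the sphere of
directions. An uncountable set is \emph{weakly Luzin} iff it has no
uncountable skinny subset.

\begin{lemma}\label{lemma-seed}
Every weakly Luzin set $L\subseteq\RRR^n$ contains a wide seed.
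\end{lemma}

\begin{proof}
Hyperplanes are skinny, so all but countably many points of $L$ are generic.
Orbits are countable, so $L$ contains an uncountable seed $R$. An uncountable
$T\subseteq R$ determines a dense set of directions, and $\varphi$ maps the
sphere of directions continuously onto $[-1,1]$. Thus $R$ is wide.
\end{proof}

\section{Moving the Slits}\label{sec-move}

Fix any seed $R$, and let $E=\Gamma R$ and $X=X_R$.

\begin{definition}
A homeomorphism $\theta:U\to V$ between open subsets of $S$ is
\emph{admissible} iff near each point of $U\cap E$, the map $\theta$ agrees
with some element of $\Gamma$, and near each point of $V\cap E$, so does
$\theta\iv$.
\end{definition}

\begin{lemma}\label{lemma-lift}
If $\theta:U\to V$ is admissible, then $\hat\theta[x]=[\theta x]$ and
$\hat\theta[e,t]=[\theta e,t]$ define a homeomorphism
$\hat\theta:\pi\iv U\to\pi\iv V$. It fixes every point lying over a fixed
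point of $\theta$.
\end{lemma}

\begin{proof}
Admissibility gives $\theta(U\cap E)=V\cap E$, so $\hat\theta$ is a
well-defined bijection. It is continuous at ordinary points by
Lemma~\ref{lemma-basic}(2). Near a slit it agrees with some $\hat\gamma$, so
it is continuous there too. The same reasoning applies to $\theta\iv$.
\end{proof}

Our admissible maps will be assembled from maps between cubical shells.
A \emph{box} is a set $B=\prod_i[a_i,b_i]$ with rational $a_i<b_i$.
Write $u\mapsto B(u)$ for the affine bijection from $[-1,1]^n$ to $B$ which
acts increasingly on each coordinate separately. Write $B'\prec B$ for
$B'\subseteq\intr B$. The pair $(B,B')$ is \emph{nested} iff $B'\prec B$ or
$B\prec B'$. Its \emph{shell} is the larger box minus the interior of the
smaller.

\begin{lemma}\label{lemma-shell}
Given nested pairs $(B,B')$ and $(C,C')$, there is a homeomorphism $\theta$
from the first shell onto the second such that:
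\begin{enumerate}
\item $\theta(B(u))=C(u)$ and $\theta(B'(u))=C'(u)$ whenever $|u|=1$.
\item For each $x$ in the first shell there are $s\in[0,1]$ and points $u,u'$
in one facet of $[-1,1]^n$ with
\[
x=(1-s)B(u)+sB'(u')\ ,\qquad \theta(x)=(1-s)C(u)+sC'(u')\ .
\]
\item Every generic point of the first shell is interior to it, and $\theta$
agrees near that point with an element of $\Gamma$. The same holds for
$\theta\iv$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in[0,1]$, let $B_s=(1-s)B+sB'=\prod_i[a_i(s),b_i(s)]$. The boundaries
of the $B_s$ partition the shell. For a non-empty proper face $F$ of
$[-1,1]^n$, let $P_F$ be the convex hull of $B(F)\cup B'(F)$. This is the
union over $s$ of the faces of $B_s$ corresponding to $F$.

Some coordinate is constant on $F$, and on $P_F$ that coordinate determines
$s$ as an affine function. Within its affine hull, $P_F$ is then defined by
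$0\le s\le1$ together with $a_i(s)\le x_i\le b_i(s)$ for the coordinates $i$
which vary on $F$. So $P_F$ is a combinatorial cube, whose faces are the sets
$B(F')$, $B'(F')$, $P_{F'}$ for faces $F'\subseteq F$. These cells form a
polyhedral complex whose union is the shell, and whose face poset does not
depend on the nested pair.

Subdivide both complexes barycentrically, taking as the center of each cell
the average of its vertices. Let $\theta$ be the simplicial homeomorphism
which matches corresponding centers. A point $x$ in a cell is a convex
combination of centers of faces of that cell, and hence of vertices of that
cell. Moreover, $\theta(x)$ is the same combination of the corresponding
vertices. For the cells $B(F)$ and $B'(F)$, this gives (1). For the cells
$P_F$, collecting the vertices of $B$ and those of $B'$ gives (2).

All the centers are rational points. So the simplices of dimension less than
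$n$ lie on rational hyperplanes, and on each $n$--simplex $\theta$ is given by
an element of $\Gamma$. This proves (3).
\end{proof}

\begin{lemma}\label{lemma-nest}
Let $C_0\succ C_1\succ\cdots$ and $B_0\succ B_1\succ\cdots$ be boxes, with
$C_0=B_0$. Let $\theta$ be the identity outside $\intr C_0$, and let it map
the shell of $(C_k,C_{k+1})$ onto that of $(B_k,B_{k+1})$ as in
Lemma~\ref{lemma-shell}. Then $\theta$ is an admissible homeomorphism from
$S\setminus\bigcap_kC_k$ onto $S\setminus\bigcap_kB_k$.
\end{lemma}

\begin{proof}
By (1) of Lemma~\ref{lemma-shell}, the pieces agree on their common
boundaries. They form locally finite closed covers of the domain and of the
range, so $\theta$ is a homeomorphism. It is admissible by (3), since all
points of $E$ are generic.
\end{proof}

Say that a homeomorphism of $X$ is \emph{supported in} $N$ iff it fixes every
point outside $N$. The next lemma is the key one.

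\begin{lemma}\label{lemma-close}
Let $e\in E$, and let $U\subseteq S$ be an open neighborhood of $e$. Some
homeomorphism of $X$ supported in $\pi\iv U$ carries the slit at $e$ onto a
set of ordinary points.
\end{lemma}

\begin{proof}
Conjugating by some $\hat\gamma$, we may assume that $e=r\in R$, so that
$f_r(x)=\psi(x-r)$. Fix a box $B_0\subseteq U$ with $r\in\intr B_0$.

For $k\ge1$, let $\rho_k=1/(k+m)$, choose $c_k\in\QQQ^n$ with
$|c_k-r|<\rho_k^3$, and let $B_k=c_k+[-\rho_k,\rho_k]^n$. Here $m\ge3$ is an
integer large enough to ensure $B_1\prec B_0$. Since
\[
|c_{k+1}-c_k|<2\rho_k^3\le\rho_k\rho_{k+1}=\rho_k-\rho_{k+1}\ ,
\]
we have $B_{k+1}\prec B_k$. Also, $\bigcap_kB_k=\{r\}$.

Next choose $a\in\QQQ^n$ and a rational $\delta>0$ so that the segment
\[
I=[a_1-\delta,a_1+\delta]\times\{(a_2,\dots,a_n)\}
\]
lies in $\intr B_0$. As $n\ge2$, $I$ lies on a rational hyperplane, so
$I\cap E=\emptyset$. Put $\ell(x)=(x_1-a_1)/\delta$; this maps $I$ bijectively
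onto $[-1,1]$. Choose boxes $B_0=C_0\succ C_1\succ\cdots$ with intersection
$I$. Lemma~\ref{lemma-nest} gives an admissible
$\theta:S\setminus I\to S\setminus\{r\}$. We claim that
\[
\theta(x)\to r\quad\text{and}\quad f_r(\theta(x))-\ell(x)\to0
\qquad\text{as }x\to I\ . \tag{$*$}
\]
The first part holds because $\theta(C_k\setminus I)\subseteq B_k$.
For the second, let $x$ be in the shell of $(C_k,C_{k+1})$, with $k\ge1$.
Take $s,u,u'$ as in Lemma~\ref{lemma-shell}(2), and put $w=(1-s)u+su'$.
Since $u$ and $u'$ lie in one facet, $|w|=1$. Now
\[
\theta(x)=(1-s)(c_k+\rho_ku)+s(c_{k+1}+\rho_{k+1}u')\ ,
\]
so
\[
|\theta(x)-r-\rho_kw|\le\rho_k^3+(\rho_k-\rho_{k+1})\le2\rho_k^2\ .
\]
Thus $(\theta(x)-r)/\rho_k$ is within $2\rho_k$ of $w$. The function $\varphi$
is uniformly continuous near the boundary of the unit cube, and
$\varphi(w)=w_1$. Hence $f_r(\theta(x))=w_1+o(1)$ as $k\to\infty$, uniformly
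in $x$. On the other hand, the first coordinate of $C_k(v)$ tends to
$a_1+\delta v_1$, uniformly in $v\in[-1,1]^n$. Since
$x=(1-s)C_k(u)+sC_{k+1}(u')$, we get $\ell(x)=w_1+o(1)$ as well.
This proves $(*)$.

Define $h:X\to X$ to be $\hat\theta$ on $\pi\iv(S\setminus I)$, and let
$h[x]=[r,\ell(x)]$ for $x\in I$. Then $h$ is a bijection. It is continuous off
$\pi\iv I$ by Lemma~\ref{lemma-lift}. By $(*)$, both $\pi\circ h$ and
$\tau_r\circ h$ are continuous at the points of $\pi\iv I$, so $h$ is
continuous there by Lemma~\ref{lemma-basic}(2). As $X$ is compact, $h$ is a
homeomorphism. It is supported in $\pi\iv(\intr B_0)$, and $h\iv$ carries the
slit at $r$ onto $\pi\iv I$.
\end{proof}

\begin{theorem}\label{thm-hom}
Let $B$ be a box and $N=\pi\iv(\intr B)$. The homeomorphisms of $X$ supported
in $N$ act transitively on $N$. Furthermore, $X$ is homogeneous.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma-close}, every point of $N$ can be moved to an ordinary
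point by a homeomorphism supported in $N$. So it suffices to move $[x]$ to
$[y]$, where $x,y\in\intr B\setminus E$. Choose boxes
$B=C_0\succ C_1\succ\cdots$ with intersection $\{x\}$, and
$B=B_0\succ B_1\succ\cdots$ with intersection $\{y\}$. Extend the map $\theta$
of Lemma~\ref{lemma-nest} by $\theta(x)=y$. The extension maps each $C_k$ onto
$B_k$, so it is a homeomorphism of $S$. It is still admissible, since
$x,y\notin E$. Then $\hat\theta$ is as required.

Any two points of $\pi\iv(\RRR^n)$ lie in one such set $N$, so for homogeneity
it remains only to move $[\infty]$. Let $D_k=[-2^k,2^k]^n$ for $k\in\ZZZ$.
Use Lemma~\ref{lemma-shell} to map the shell of $(D_k,D_{k+1})$ onto that of
$(D_{-k},D_{-k-1})$. These maps fit together, and extend to an admissible
homeomorphism of $S$ which exchanges $0$ and $\infty$. Its lift takes
$[\infty]$ to $[0]$.
\end{proof}

Let $\BB$ be the family of all sets $h(\pi\iv(\intr B))$, where $B$ is a box
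and $h$ is a homeomorphism of $X$. It contains a local base at $[0]$, so by
homogeneity it is a base for $X$. Theorem~\ref{thm-hom} thus shows that $X$ is
even \emph{strongly locally homogeneous}: the homeomorphisms supported in any
$N\in\BB$ act transitively on $N$.

\section{Local Cohomology}\label{sec-coh}

Fix a principal ideal domain $L$. We write $H^*$ for \v Cech cohomology with
coefficients in $L$, and $H^*_c$ for cohomology with compact supports.
An inclusion $V\subseteq N$ of open sets induces a map
$H^*_c(V)\to H^*_c(N)$.

The definitions of a generalized $n$--manifold in \cite{Wi,Bo,Br} ask for a
locally compact space with some or all of the following properties: it has
finite dimension; it is cohomologically locally connected; at each point, the
system of groups $H^*_c(V)$, for small open neighborhoods $V$, is equivalent
to the corresponding system in $\RRR^n$; and it is locally orientable. Local
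contractibility is not required. The next theorem gives all four properties,
for every $L$.

\begin{theorem}\label{thm-gm}
For every seed $R$, the space $X=X_R$ satisfies:
\begin{enumerate}
\item $\dim X=n$ and $H^*(X)\cong H^*(S)$.
\item Each point has arbitrarily small compact neighborhoods with the
cohomology of a point.
\item Each $N\in\BB$ is connected, and $H_c^*(N)\cong H_c^*(\RRR^n)$.
\item If $p\in N\in\BB$, then $p$ has arbitrarily small neighborhoods
$V\in\BB$ such that $V\subseteq N$ and $H^*_c(V)\to H^*_c(N)$ is an
isomorphism.
\end{enumerate}
So $X$ is a generalized $n$--manifold.
\end{theorem}

\begin{proof}
We use the Vietoris--Begle theorem in the following form
\cite[Chapter II, \S11]{Br}. A proper surjection between locally compact
spaces, each of whose fibers has the \v Cech cohomology of a point, induces an
isomorphism on $H_c^*$. The fibers of $\pi$ are points and arcs, so
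\[
\pi^*:H_c^*(A)\to H_c^*(\pi\iv A)
\]
is an isomorphism for every open or closed $A\subseteq S$. These isomorphisms
commute with the maps induced by inclusions of open sets.

Taking $A=S$ gives $H^*(X)\cong H^*(S)$. In particular, $H^n(X;\ZZZ)\ne0$, so
$\dim X\ge n$. If $B$ is a box, then $\partial B$ misses $E$. Hence the
boundary of $\pi\iv(\intr B)$ is contained in $\pi\iv(\partial B)$, which is a
topological $(n-1)$--sphere. Since $\BB$ is a base, $\ind X\le n$. For compact
spaces $\dim\le\ind$ (see \cite{En}), and (1) follows.

Taking for $A$ the small boxes around $0$ gives (2) at $[0]$, and hence
everywhere, by Theorem~\ref{thm-hom}.

For (3) and (4), we may assume that $N=\pi\iv(\intr B)$. This set is connected
because $\pi$ is closed and has connected fibers. The rest of (3) is the case
$A=\intr B$. For (4), use Theorem~\ref{thm-hom} to move $p$ to an ordinary
point by a homeomorphism which preserves $N$. So we may assume that $p=[x]$.
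Now take $V=\pi\iv(\intr B')$, where $B'\prec B$ is a small box with
$x\in\intr B'$. The map $H^*_c(\intr B')\to H^*_c(\intr B)$ is an isomorphism,
and therefore so is $H^*_c(V)\to H^*_c(N)$.
\end{proof}

\begin{proofof}{Theorem \ref{thm-zfc}}
By Lemma~\ref{lemma-seed}, there is a wide seed $R$. Apply
Lemma~\ref{lemma-basic} and Theorems \ref{thm-equivs}, \ref{thm-hom}, and
\ref{thm-gm} to $X_R$.
\end{proofof}

The closure of a skinny set is skinny, and so it meets each line of some fixed
direction in at most one point. Skinny sets are therefore nowhere dense and,
by Fubini's theorem, null. It follows that Theorem~\ref{thm-zfc} applies
whenever $\RRR^n$ contains a Luzin set or a Sierpi\'nski set. Neither kind of
set exists under $\MA+\neg\CH$, which is why the weaker notion is needed.

\section{Forcing MA}\label{sec-MA}

Let $Z$ be an uncountable separable metric space, and let $W$ be a symmetric
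open set of pairs of distinct points of $Z$. As in \cite{Ku}, call $(Z,W)$
\emph{good} iff every uncountable subset of $Z$ contains distinct $x,y$ with
$(x,y)\in W$. We need the following result, whose proof builds on the method
of \cite{AS,ARS}.

\begin{theorem}[Kunen {\cite[Theorem 3.3]{Ku}}]\label{thm-kunen}
Suppose that $\V$ satisfies $\CH$ and $2^{\aleph_1}=\aleph_2$, and fix a
separable metric space $Z\in\V$. Then $\V$ has a ccc extension in which
$\MA+2^{\aleph_0}=\aleph_2$ holds and in which $(Z,W)$ is good whenever
$W\in\V$ and $(Z,W)$ is good in $\V$.
\end{theorem}

\begin{proofof}{Theorem \ref{thm-main}}
Start with a model $\V$ of GCH. For each $n\ge2$, CH provides a Luzin set in
$\RRR^n$, and hence, by Lemma~\ref{lemma-seed}, a wide seed
$R_n\subseteq\RRR^n$. Let $Z$ be the topological sum of the $R_n$.

For each $n$, and each open interval $J$ with rational endpoints which meets
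$[-1,1]$, let $W_{n,J}$ consist of the pairs $(x,y)$ of distinct points of $Z$
such that either
\begin{itemize}
\item $x$ and $y$ are not both in $R_n$, or
\item $x,y\in R_n$ and $\varphi(x-y)\in J\cup-J$.
\end{itemize}
This set is open, and it is symmetric because $\varphi$ is odd. An uncountable
set containing no pair from $W_{n,J}$ must be a subset of $R_n$. Using again
that $\varphi$ is odd, we see that $R_n$ is wide iff $(Z,W_{n,J})$ is good for
every $J$. This equivalence also holds in every ccc extension.

Pass to the extension given by Theorem~\ref{thm-kunen}. There each $R_n$ is
still an uncountable seed, and it is still wide. Form $X_{R_n}$ in the
extension. By Lemma~\ref{lemma-basic}, it is compact, connected, and not
metrizable. By Theorem~\ref{thm-equivs}, it is HS and HL, and so perfectly
normal. By Theorems \ref{thm-hom} and \ref{thm-gm}, it is a homogeneous
generalized $n$--manifold.
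\end{proofof}

\section{The Effect of SOCA}\label{sec-SOCA}

The Semi Open Coloring Axiom (SOCA) of \cite{ARS} says that whenever $(Z,W)$
is good, $Z$ has an uncountable subset all of whose pairs of distinct points
are in $W$. It follows from PFA and is consistent with $\MA+\neg\CH$.
Like Filippov's space (see \cite[Section 4]{Ku}), our examples do not survive
it.

\begin{theorem}
Under SOCA, every perfectly normal slit sphere is metrizable.
\end{theorem}

\begin{proof}
Otherwise, Lemma~\ref{lemma-basic} and Theorem~\ref{thm-equivs} give a wide
seed $R$. Let $W$ be the set of pairs of distinct $x,y\in R$ with
$|\varphi(x-y)|<1/2$. Since $R$ is wide, $(R,W)$ is good. By SOCA, there is an
uncountable $T\subseteq R$ such that $|\varphi(x-y)|<1/2$ for all distinct
$x,y\in T$. But then $R$ is not wide.
\end{proof}

So the existence of a perfectly normal non-metrizable slit sphere is
independent of $\MA+\neg\CH$.

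\end{document}
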